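\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amssymb,latexsym}

\newcommand{\way}{\mathord{\Downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tb}{\mathbb{T}_{\bot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FDom}{\mathbf{FDom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We measure approximation in a commutative monoid by a $[0,\infty]$-valued way-below module built from almost invariant probability measures. The resulting continuity axiom is equivalent, for semilattices, to having small semilattices, and for abelian groups, to nuclearity. We prove that the locally compact directed-complete inverse monoids satisfying it form a self-dual category. This is part of a larger self-duality, which restricts to Lawson duality for continuous semilattices, to Pontryagin duality for locally compact abelian groups, and to Banaszczyk's duality for complete metrisable nuclear groups.
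\end{abstract}

\title{A common extension of Lawson and Pontryagin duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Lawson \cite{law79} proved that a continuous semilattice can be recovered from its Scott-open filters, that is, from its two-valued characters. Hofmann and Waszkiewicz \cite{hw} showed that his duality survives when the way-below relation is replaced by a module with values in a quantale. The older model for such results is Pontryagin duality. At first sight it has nothing to do with approximation, since the natural order of a group is discrete.

In this paper we show that one notion of approximation, with values in the quantale $[0,\infty]$, accounts for both dualities. In a continuous semilattice, $f\ll e$ means that $f$ is fixed by multiplication with every element near $e$. We replace the point $f$ by a finitely supported probability measure, and ask only that it be almost fixed. A topological monoid in which every idempotent is approximated in this way will be called \emph{F\o lner}. A semilattice whose open sets are upper sets is F\o lner exactly when it has small semilattices (Theorem~\ref{thm:semilattice}). An abelian group is F\o lner exactly when it is nuclear in the sense of Banaszczyk (Theorem~\ref{thm:nuclear}). Our main result, Theorem~\ref{thm:duality}, is a self-duality for commutative inverse monoids, represented by the circle with a bottom element adjoined. For locally compact directed-complete monoids the F\o lner axiom is the only hypothesis. In general two companion conditions on compact sets are used; they are also automatic when the subgroups are complete and metrisable. The same method gives a common form of the theorems of Bochner, Minlos and Choquet (Theorem~\ref{thm:bochner}).

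Duality for commutative inverse semigroups goes back to Austin \cite{austin}. The closest predecessor of our theorem is due to Banakh and Hryniv \cite{bh}, who unified the compact--discrete cases of Pontryagin duality and of the semilattice duality of \cite{hms}. They work with Hausdorff spaces, and show that a compact monoid is then reflexive only if its idempotents form a zero-dimensional space. We allow arbitrary continuous semilattices of idempotents, and subgroups which need not be locally compact. Domain theory in inverse semigroups is studied in \cite{poncet}, and order-theoretic extensions of Lawson duality in \cite{marques}. The duality theorem and Bochner's theorem for nuclear groups are due to Banaszczyk \cite{ban}, see also \cite{auss}; our proofs of these special cases avoid the geometry of numbers. They adapt classical devices: the production of characters from almost invariance \cite{folner}, the averaging argument of Minlos and its relation to quasi-invariant measures \cite{yamasaki}, and Pietsch's criterion for nuclearity \cite{pietsch}. We use Lawson's theorem and Fourier series on compact groups, but not the duality theorem for locally compact groups. We do not treat dcpos without meets, or categories enriched in the other quantales of \cite{hw}.

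\section{Preliminaries}

All monoids and groups are commutative and, unless they are vector spaces, written multiplicatively. Compactness does not include the Hausdorff axiom. A space is locally compact if each point has a base of compact neighbourhoods.

\subsection{Continuous semilattices}
A \emph{continuous semilattice} is a continuous dcpo $E$ with finite meets, including a top element. We use freely that $\ll$ interpolates and that binary meets distribute over directed suprema \cite{cld}. Let $E^\vee$ be the set of non-empty Scott-open filters of $E$, ordered by inclusion. We need Lawson's theorem in the following form (\cite{law79}, \cite[IV-2]{cld}).
\begin{itemize}
\item If $f\ll e$, then $e\in F\subseteq\up f$ for some $F\in E^\vee$.
\item $E^\vee$ is a continuous semilattice. Its directed suprema are unions, its finite meets are intersections, and $F'\ll F$ iff $F'\subseteq\up f$ for some $f\in F$.
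\item The map $e\mapsto\{F\mid e\in F\}$ is an isomorphism $E\to E^{\vee\vee}$.
\end{itemize}

\subsection{Characters of groups}
For a group $G$, we write $G^*$ for the compact group of all homomorphisms into the circle $\T$. For $\chi\in G^*$ and $W\subseteq G$ put
\[
|\chi|_W=\sup_{x\in W}|\chi(x)-1|,\qquad W^\circ=\{\chi\in G^*\mid |\chi|_W\le 1\}.
\]
If $G$ is a Hausdorff topological group, $G^\wedge$ is the group of continuous characters with the compact-open topology, and $\alpha\colon G\to G^{\wedge\wedge}$ is evaluation. A \emph{neighbourhood in $G$} means a neighbourhood of the identity.

If $W$ and $N$ are neighbourhoods with $N^n\subseteq W$, then $|\arg\chi|\le\pi/3n$ on $N$ for all $\chi\in W^\circ$. Hence $W^\circ$ is equicontinuous, and it is a compact subset of $G^\wedge$. The map $\alpha$ is continuous on every compact $C\subseteq G$, because evaluation $G^\wedge\times C\to\T$ is continuous.

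\subsection{Clifford domains}
A monoid $S$ is \emph{inverse} if for each $s$ there is a (unique) $s^{-1}$ with $ss^{-1}s=s$ and $s^{-1}ss^{-1}=s^{-1}$. Its idempotents form a semilattice $E$, the map $\pi s=ss^{-1}$ is a homomorphism onto $E$, and each $G_e=\pi^{-1}(e)$ is a group. For $f\le e$ we have the \emph{restriction}
\[\rho^e_f\colon G_e\to G_f,\qquad s\mapsto sf.\]
The \emph{natural order} is given by $s\le t$ iff $s=t\cdot\pi s$.

\begin{definition}
A \emph{Clifford space} is an inverse monoid with a $T_0$ topology such that multiplication and inversion are continuous, open sets are upper sets, and every directed set has a supremum to which it converges. It is a \emph{Clifford domain} if the subspace $E$ is a continuous semilattice with its Scott topology.
\end{definition}

In a Clifford space every $G_e$ is a $T_0$ topological group, hence Hausdorff. Moreover, the closure of a point $t$ is $\down t$. Indeed, let $s$ lie in this closure. Then $\pi s$ and $\pi s\cdot\pi t$ lie in each other's closures, so they are equal. Thus $s$ lies in the closure of the point $t\cdot\pi s$ of $G_{\pi s}$, and equals it. It follows that $\pi$ preserves directed suprema.

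For $f\in E$ and open $O\subseteq G_f$ we put
\[
S_f=\{s\mid f\ll\pi s\},\qquad N(f,O)=\{s\in S_f\mid sf\in O\}.
\]
The next lemma is a $T_0$ counterpart of Bowman's construction of compact Clifford semigroups \cite{bowman}.

\begin{lemma}\label{lem:structure}
In a Clifford domain the sets $N(f,O)$ form a base, and the restrictions induce isomorphisms of topological groups
\begin{equation}\label{eq:limit}
G_e\cong\varprojlim_{f\ll e}G_f .
\end{equation}
Conversely, every inverse system $(G_e,\rho^e_f)$ of Hausdorff groups over a continuous semilattice which satisfies \eqref{eq:limit} arises from a Clifford domain.
\end{lemma}

\begin{proof}
The set $N(f,O)$ is open, since $S_f$ is open and $s\mapsto sf$ is continuous. The supremum of $\{sf\mid f\ll\pi s\}$ lies below $s$ and in $G_{\pi s}$, so it is $s$. An open set $U$ containing $s$ therefore contains some such $sf$, and then $s\in N(f,U\cap G_f)\subseteq U$. A compatible family $(s_f)_{f\ll e}$ is directed, and its supremum is the unique element of $G_e$ restricting to it. Together with the description of the base, this gives \eqref{eq:limit}.

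Conversely, let $S=\coprod_eG_e$ with $st=\rho^e_{ef}(s)\rho^f_{ef}(t)$ for $s\in G_e$, $t\in G_f$. The sets $N(f,O)$ are upper sets, and they form a base because $\{f\mid f\ll e\}$ is directed. This topology is $T_0$, induces the given topology on each $G_e$ and the Scott topology on $E$, and makes inversion continuous. If $st\in N(f,O)$, choose $g\ll\pi s$ and $h\ll\pi t$ with $f\ll gh$, and then open sets $O_1\ni sg$ of $G_g$ and $O_2\ni th$ of $G_h$ with $O_1O_2f\subseteq O$. Then $N(g,O_1)N(h,O_2)\subseteq N(f,O)$.

Finally, let $D$ be directed and $e=\bigvee\pi(D)$. For $f\ll e$, the element $df$ is the same for all $d\in D$ with $\pi d\ge f$. These elements define some $s\in G_e$. By \eqref{eq:limit} it is the supremum of $D$, and by interpolation each of its basic neighbourhoods meets $D$.
\end{proof}

\begin{lemma}\label{lem:lc}
A Clifford domain is locally compact iff, whenever $f\ll e$, the restriction $\rho^e_f$ maps some neighbourhood into a compact set.
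\end{lemma}

\begin{proof}
If $K\subseteq S_f$ is a compact neighbourhood of $e$, then $\rho^e_f$ maps $K\cap G_e$ into $Kf$. Conversely, let $s\in N(f,O)$ and choose $f\ll g\ll h\ll\pi s$. For a small enough open $U\ni sh$ in $G_h$, the closure $C$ of $Ug$ in $G_g$ is compact and satisfies $Cf\subseteq O$. Then $\up C$ is compact and $s\in N(h,U)\subseteq\up C\subseteq N(f,O)$.
\end{proof}

\subsection{The way-below module}
For a subset $V$ of a monoid, let $\Delta V$ be the set of finitely supported probability measures on $V$. We write $d\mu$ for the image of $\mu$ under multiplication by $d$, and $\|\cdot\|$ for the total variation norm, so that $\|\mu-\nu\|=\sum_s|\mu(s)-\nu(s)|$. Define
\[
\way(V,U)=\sup_{D\subseteq U\text{ finite}}\ \inf_{\mu\in\Delta V}\ \max_{d\in D}\|d\mu-\mu\| .
\]
This quantity is antitone in $V$ and monotone in $U$, so it is a $[0,\infty]$-valued module on the poset of subsets. As usual for this quantale, $0$ stands for ``true''.

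\begin{example}
In a semilattice, $\way(\{f\},U)$ is $0$ if $U\subseteq\up f$ and $2$ otherwise. So in a continuous semilattice, $f\ll e$ iff $\way(\{f\},U)=0$ for some neighbourhood $U$ of $e$.
\end{example}

\begin{lemma}\label{lem:rules}
The following hold, the last three for subsets of a group $H$.
\begin{enumerate}
\item $\way(\rho V,\rho U)\le\way(V,U)$ for every multiplicative map $\rho$.
\item $\way(VV',UU')\le\way(V,U)+\way(V',U')$.
\item For finite $D$ and $\eps>0$ there is a finite $V$ with $\way(V,D)<\eps$.
\item If $U$ lies in a subgroup $A$, then $\way(A\cap VV^{-1},U)\le\way(V,U)$.
\item If $H$ is a topological group and $\sigma$ is a Borel probability measure carried by a Borel set $V$, then $\way(V,U)\le\sup_{d\in U}\|d\sigma-\sigma\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take image measures, and for (2) convolutions. A finite set $D$ generates a group $\Gamma$ which is a product of finitely many cyclic groups. Large boxes $\Phi\subseteq\Gamma$ satisfy $|\Phi\mathbin{\triangle}\Phi d^{-1}|<\eps|\Phi|$ for all $d\in D$, which gives (3). For (4), choose a representative $v\in V$ in each coset of $A$ meeting $V$, and map that coset to $A$ by $x\mapsto xv^{-1}$. This map commutes with translations by $A$ and sends $V$ into $A\cap VV^{-1}$, so we may again take image measures.

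For (5), let $D\subseteq U$ be finite and take $\Gamma,\Phi$ as above. Choose a finite measure $\lambda$ with respect to which all $\gamma\sigma$, $\gamma\in\Gamma$, are absolutely continuous. Let $h_\gamma$ be a density of $\gamma\sigma$ vanishing outside $\gamma V$. For $y\in H$, the measure
\[m_y=\sum_{\gamma\in\Phi}h_\gamma(y)\,\delta_{\gamma^{-1}y}\]
has finite support in $V$. We have $\int\|m_y\|\,d\lambda=|\Phi|$, and for $d\in D$
\[
\int\|dm_y-m_y\|\,d\lambda=\sum_{\gamma\in\Gamma}\int\bigl|1_\Phi(\gamma d)h_{\gamma d}-1_\Phi(\gamma)h_\gamma\bigr|\,d\lambda
<|\Phi|\,(\|d\sigma-\sigma\|+\eps).
\]
Put $\mu_y=m_y/\|m_y\|$ where $m_y\neq0$. With respect to the probability measure $\|m_y\|\,d\lambda/|\Phi|$, the vector $(\|d\mu_y-\mu_y\|)_{d\in D}$ thus has a mean whose $d$th coordinate is less than $\|d\sigma-\sigma\|+\eps$. The same is true of some finite convex combination of these vectors. By convexity of the norm, the corresponding combination $\mu\in\Delta V$ of the $\mu_y$ satisfies $\|d\mu-\mu\|<\|d\sigma-\sigma\|+\eps$ for all $d\in D$.
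\end{proof}

\subsection{F\o lner monoids}

\begin{definition}
A topological monoid is \emph{F\o lner} if for every idempotent $e$, every neighbourhood $V$ of $e$ and every $\eps>0$ there is a neighbourhood $U$ of $e$ with $\way(V,U)<\eps$.
\end{definition}

A topological semilattice \emph{has small semilattices} \cite{law69} if each point has a base of neighbourhoods closed under binary meets.

\begin{theorem}\label{thm:semilattice}
A topological semilattice whose open sets are upper sets is F\o lner iff it has small semilattices. Every locally compact F\o lner Clifford space is a Clifford domain.
\end{theorem}

\begin{proof}
If a neighbourhood $U$ is closed under binary meets, then the point masses at $\bigwedge D$ show that $\way(U,U)=0$. Conversely, let $V\ni e$ be open, and choose neighbourhoods $U,W$ of $e$ with $\way(V,U)<1$ and $\way(U,W)<1$. Since $d\nu$ is carried by $\down d$, the inequality $\|d\nu-\nu\|<1$ implies $\nu(\down d)>\frac12$. Given a finite non-empty $D\subseteq W$, we can therefore find $\nu\in\Delta U$ with $\nu(\down d)>\frac12$ for all $d\in D$, and then $\mu\in\Delta V$ with $\mu(\down y)>\frac12$ for all $y\in\supp\nu$. By Fubini's theorem some $x\in V$ has $\nu(\up x)>\frac12$. Then $\up x$ meets each $\down d$, so $x\le\bigwedge D$ and $\bigwedge D\in V$. Thus $W$ generates a subsemilattice contained in $V$.

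Now let $S$ be a locally compact F\o lner Clifford space. Its retract $E$ is locally compact, and F\o lner by Lemma~\ref{lem:rules}(1). Given an open $O\ni e$ in $E$, choose neighbourhoods $T\subseteq K\subseteq O$ of $e$ with $K$ compact and $T$ closed under binary meets. The closed sets $\down x$, $x\in T$, form a filtered family and all meet $K$. Hence $T$ has a lower bound in $K$. So every neighbourhood of $e$ meets
\[D_e=\{f\mid \up f\text{ is a neighbourhood of }e\text{ in }E\},\]
and $D_e$ is directed with supremum $e$. Open sets are Scott-open, so $f\ll e$ for $f\in D_e$, and $E$ is continuous. A Scott-open set containing $e$ contains $\up f$ for some $f\in D_e$, so Scott-open sets are open.
\end{proof}

Let $\rho\colon G\to H$ be a continuous homomorphism of Hausdorff groups. We call $\rho$
\begin{itemize}
\item \emph{F\o lner}, if for every neighbourhood $V$ in $H$ and $\eps>0$ there is a neighbourhood $U$ in $G$ with $\way(V,\rho U)<\eps$;
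\item \emph{co-F\o lner}, if for every compact $U\subseteq G$ and $\eps>0$ there is a compact $V\subseteq H$ with $\way(V,\rho U)<\eps$;
\item \emph{Ascoli}, if $\rho^\wedge\colon H^\wedge\to G^\wedge$ sends compact sets to equicontinuous sets, or equivalently, if $\alpha\rho\colon G\to H^{\wedge\wedge}$ is continuous.
\end{itemize}
Each property is preserved by composition with continuous homomorphisms on either side.

\begin{lemma}\label{lem:fibrewise}
A Clifford domain is F\o lner iff $\rho^e_f$ is F\o lner whenever $f\ll e$.
\end{lemma}

\begin{proof}
Let $f\ll e$ and let $V$ be an open neighbourhood in $G_f$. If $U$ is a neighbourhood of $e$ with $\way(N(f,V),U)<\eps$, then multiplication by $f$ gives $\way(V,(U\cap G_e)f)<\eps$. Conversely, let $e\in N(h,O)$, choose $h\ll f\ll g\ll e$, and put $V=N(h,O)\cap G_f$. Take an open neighbourhood $U$ in $G_g$ with $\way(V,Uf)<\eps$. Since $d\mu=(df)\mu$ for $\mu\in\Delta V$, we get $\way(N(h,O),N(g,U))<\eps$.
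\end{proof}

\begin{definition}
A Clifford domain is \emph{co-F\o lner}, respectively \emph{Ascoli}, if $\rho^e_f$ has this property whenever $f\ll e$. We write $\FDom$ for the category of F\o lner, co-F\o lner, Ascoli Clifford domains and continuous monoid homomorphisms.
\end{definition}

\begin{lemma}\label{lem:automatic}
A F\o lner Clifford domain belongs to $\FDom$ if it is locally compact, or if all the groups $G_e$ are complete and metrisable.
\end{lemma}

\begin{proof}
Let $f\ll e$. Since $\alpha$ is continuous on compact sets, $\alpha\rho^e_f$ is continuous: in the first case by Lemma~\ref{lem:lc}, in the second by metrisability. Now let $K\subseteq G_e$ be compact and $\eps>0$.

In the first case choose $f\ll g\ll e$ and a neighbourhood in $G_g$ whose image lies in a compact $C\subseteq G_f$. As $\rho^e_g$ is F\o lner, $\way(C,Uf)<\eps$ for some neighbourhood $U$ in $G_e$. Choose a finite $D\subseteq G_e$ with $K\subseteq DU$, and a finite $V\subseteq G_f$ with $\way(V,Df)<\eps$. Then $\way(VC,Kf)<2\eps$.

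In the second case let $(V_n)_{n\ge1}$ be a base of neighbourhoods in $G_f$ with $V_{n+1}^2\subseteq V_n$. Choose neighbourhoods $U_n$ in $G_e$ with $U_nf\subseteq V_n$ and $\way(V_n,U_nf)<2^{-n}\eps$. Take a decreasing base $(W_n)_{n\ge0}$ of symmetric neighbourhoods in $G_e$ with $W_{n-1}^2\subseteq U_n$, and finite sets $A_n$ with $K\subseteq A_nW_n$. Put
\[D_0=A_0,\qquad D_n=A_nA_{n-1}^{-1}\cap U_n\quad(n\ge1).\]
By telescoping, every $k\in K$ is a convergent product $\prod_{n\ge0}d_n$ with $d_n\in D_n$.

Choose $\mu_0\in\Delta G_f$ and $\mu_n\in\Delta V_n$ such that $\|d\mu_n-\mu_n\|<2^{-n}\eps$ for all $n\ge0$ and $d\in D_n$. By completeness, products whose $n$th factor lies in $V_n^2$ for $n\ge1$ converge uniformly. Hence multiplication maps $\bigotimes_n\mu_n$ to a measure $\sigma$ carried by a compact set $V\subseteq G_f$, and it maps $\bigotimes_nd_n\mu_n$ to $(kf)\sigma$. Therefore
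\[\|(kf)\sigma-\sigma\|\le\sum_n\|d_n\mu_n-\mu_n\|\le2\eps,\]
and $\way(V,Kf)\le2\eps$ by Lemma~\ref{lem:rules}(5).
\end{proof}

\section{The duality}

Let $\Tb$ be the multiplicative monoid $\T\cup\{0\}$, whose open sets are the open subsets of $\T$ and the whole space. For a Clifford domain $S$, let $S^\wedge$ be the monoid of continuous monoid homomorphisms $S\to\Tb$. We give it the compact-open topology, generated by the sets
\[[K,W]=\{\chi\mid\chi(K)\subseteq W\},\qquad K\subseteq S\text{ compact},\ W\subseteq\T\text{ open}.\]
This construction is a contravariant functor, and evaluation is a natural homomorphism $\eta_S\colon S\to S^{\wedge\wedge}$ of the underlying monoids.

A character $\chi\in S^\wedge$ has a \emph{support} $F=\{e\in E\mid\chi(e)=1\}\in E^\vee$, and it restricts to a compatible family of characters $\chi_f\in G_f^\wedge$, $f\in F$. Conversely, such a family, extended by $0$, is a homomorphism $\chi$. It is continuous because $\chi^{-1}(W)=\bigcup_{f\in F}N(f,\chi_f^{-1}W)$. So $S^\wedge$ is an inverse monoid with idempotents $E^\vee$ and groups
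\[H_F=\varprojlim_{f\in F}G_f^\wedge ,\]
which we equip with the limit topology. There are continuous homomorphisms
\[
p_{F,f}\colon H_F\to G_f^\wedge\quad(f\in F),\qquad j_{f,F}\colon G_f^\wedge\to H_F\quad(F\subseteq\up f),
\]
given by projection and by $\chi\mapsto(\chi\rho^e_f)_{e\in F}$. If $F'\ll F$, we can choose $g\ll f$ in $F$ with $F'\subseteq\up f$, and the restriction of $S^\wedge$ factors as
\begin{equation}\label{eq:factor}
H_F\xrightarrow{\ p_{F,g}\ }G_g^\wedge\xrightarrow{\ (\rho^f_g)^\wedge\ }G_f^\wedge\xrightarrow{\ j_{f,F'}\ }H_{F'}.
\end{equation}

\begin{lemma}\label{lem:dual}
$S^\wedge$ is a Clifford domain whose topological groups are the $H_F$. It is locally compact if $S$ is.
\end{lemma}

\begin{proof}
Each $F$ is the directed union of the filters way below it. So the system $(H_F)$ satisfies \eqref{eq:limit}, and defines a Clifford domain topology on $S^\wedge$. For $f\in E$ and open $P\subseteq G_f^\wedge$ let
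\[M(f,P)=\{\chi\mid\chi(f)=1,\ \chi_f\in P\}.\]
We show that these sets form a base of both topologies. Let $\chi$ have support $F$.

If $\chi\in M(f,P)$, choose $F'\ll F$ containing $f$; then $\chi\in N(F',p_{F',f}^{-1}P)\subseteq M(f,P)$. If $\chi\in N(F',O)$, choose $f\in F$ with $F'\subseteq\up f$; then $\chi\in M(f,j_{f,F'}^{-1}O)\subseteq N(F',O)$. This deals with the domain topology.

Each $M(f,P)$ is open in the compact-open topology, as compact subsets of $G_f$ are compact in $S$. If $\chi\in[K,W]$, then $K$ is covered by the directed family $(S_f)_{f\in F}$, so $K\subseteq S_f$ for some $f\in F$. Then $\chi\in M(f,[Kf,W])\subseteq[K,W]$.

Finally, if $\rho^f_g$ maps a neighbourhood $U$ into a compact set $C$, then its dual maps the neighbourhood $C^\circ\cap G_g^\wedge$ into the compact set $U^\circ$. Now use \eqref{eq:factor} and Lemma~\ref{lem:lc}.
\end{proof}

\begin{lemma}\label{lem:bidual}
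The map $\eta_S$ is an isomorphism of topological monoids iff, for every $e\in E$,
\[
\eta_e\colon G_e\to\varprojlim_{f\ll e}G_f^{\wedge\wedge},\qquad s\mapsto(\alpha(sf))_{f\ll e}
\]
is an isomorphism of topological groups.
\end{lemma}

\begin{proof}
On idempotents $\eta_S$ is Lawson's isomorphism. By Lemma~\ref{lem:structure} it is therefore an isomorphism iff it is one on each group $G_e$. The group of $S^{\wedge\wedge}$ over $e$ is $\varprojlim_{F\ni e}H_F^\wedge$.

Every $F\ni e$ contains some $f\ll e$, and for every $f\ll e$ there is an $F$ with $e\in F\subseteq\up f$. The corresponding maps $p_{F,f}$ and $j_{f,F}$ go back and forth between the direct systems $(H_F)_{F\ni e}$ and $(G_f^\wedge)_{f\ll e}$. They commute with the transition maps, and their composites are transition maps. Their duals thus identify the two inverse limits. Since $\eta_S(s)(j_{f,F}\chi)=\chi(sf)$, this identifies the restriction of $\eta_S$ with $\eta_e$.
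\end{proof}

We turn to the analytic part of the proof. The next two lemmas concern subsets of a group $H$ without topology.

\begin{lemma}\label{lem:minlos}
Let $\sigma$ be a finite positive Radon measure on $H^*$ with $\int(1-\re\chi(u))\,d\sigma(\chi)\le a$ for all $u\in U$. If $\way(U,W)<\delta/2$, then $\sigma\{\chi\mid|\chi|_W>\delta\}\le2a$.
\end{lemma}

\begin{proof}
For finite $D\subseteq W$ choose $\nu\in\Delta U$ with $\|d\nu-\nu\|\le\delta/2$ for $d\in D$, and put $\hat\nu(\chi)=\sum_u\nu(u)\chi(u)$. Then $|\chi(d)-1|\,|\hat\nu(\chi)|\le\delta/2$, so $|\chi|_D>\delta$ implies $1-\re\hat\nu(\chi)>\frac12$. Since $\int(1-\re\hat\nu)\,d\sigma\le a$, the open set $\{\chi\mid|\chi|_D>\delta\}$ has measure at most $2a$. These open sets form a directed family, and $\sigma$ is Radon.
\end{proof}

The following lemma transports the way-below module across the Fourier transform.

\begin{lemma}\label{lem:fourier}
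Let $0<\eps<\frac13$ and $\delta>0$, and suppose that
\[\way(V,U)<\eps,\qquad\way(U,W)<\delta/2.\]
Put $L=\{\chi\in H^*\mid|\chi|_W\le\delta\}$ and $R=\{\chi\in H^*\mid|\chi|_V\le\eps\}$.
\begin{enumerate}
\item If $y\in H$ and $\re\chi(y)\ge\frac12$ for all $\chi\in L$, then $y\in VV^{-1}$.
\item There is a Radon probability measure $\sigma_L$ on $L$ with $\|\psi\sigma_L-\sigma_L\|\le6\eps$ for all $\psi\in R$. In particular, $\way(L,R)\le6\eps$.
\item Let $A$ be a subgroup of $H^*$ and $i\colon H\to A^*$ the evaluation map. If $\xi\in A^*$ and $\re\xi\ge\frac12$ on $A\cap L$, then $\xi$ lies in the closure of $i(VV^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each finite $D\subseteq U$ choose $\mu_D\in\Delta V$ with $\|d\mu_D-\mu_D\|<\eps$ for $d\in D$. Let $\sigma_D$ be the probability measure on $H^*$ with Haar density $|P_D|^2$, where $P_D(\chi)=\sum_x\sqrt{\mu_D(x)}\,\chi(x)$. By orthogonality,
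\[
\int\chi(y)\,d\sigma_D(\chi)=\sum_x\sqrt{\mu_D(x)\mu_D(xy)} .
\]
This vanishes for $y\notin VV^{-1}$. For $y\in D$ it is at least $1-\eps/2$, because $(\sqrt a-\sqrt b)^2\le|a-b|$. Furthermore, the Cauchy--Schwarz inequality gives
\[
\|\psi\sigma_D-\sigma_D\|\le2\|P_D(\psi^{-1}\,\cdot)-P_D\|_2
=2\Bigl(\sum_x\mu_D(x)|\psi(x)-1|^2\Bigr)^{1/2}\le2|\psi|_V .
\]
Let $\sigma$ be a weak$^*$ cluster point of the net $(\sigma_D)$. Then $\int\chi(y)\,d\sigma$ vanishes outside $VV^{-1}$ and is at least $1-\eps/2$ on $U$, and $\|\psi\sigma-\sigma\|\le2\eps$ for $\psi\in R$. By Lemma~\ref{lem:minlos}, $\sigma(L)\ge1-\eps$.

For $y$ as in (1) we get
\begin{equation}\label{eq:positive}
\re\int\chi(y)\,d\sigma\ge\tfrac12(1-\eps)-\eps>0,
\end{equation}
so $y\in VV^{-1}$. For (2), let $\sigma_L$ be the normalised restriction of $\sigma$ to $L$. Then $\|\sigma_L-\sigma\|\le2\eps$, which gives the first claim. The second follows from Lemma~\ref{lem:rules}(5).

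For (3), let $C$ be the closure of $i(V)$ in the compact group $A^*$, and let $O$ be a closed neighbourhood in $A^*$. Let $g_D$ be the convolution of the image of $\mu_D$ with the normalised indicator function of $O$. All the $g_D$ lie in the closed convex hull of the translates of this function, which is compact in $L^1(A^*)$. A cluster point $g$ is a probability density vanishing outside $CO$, and it differs from its translate by $i(u)$ by at most $\eps$ in $L^1$, for every $u\in U$.

The elements of $A$ form an orthonormal basis of $L^2(A^*)$. So $\tau(\chi)=|\langle\sqrt g,\chi\rangle|^2$ defines an atomic probability measure on $A\subseteq H^*$, and
\[
\sum_{\chi\in A}\tau(\chi)\zeta(\chi)=\int_{A^*}\sqrt{g(b)g(b\zeta)}\,db\qquad(\zeta\in A^*).
\]
As before, this is at least $1-\eps/2$ for $\zeta\in i(U)$, whence $\tau(L)\ge1-\eps$. As in \eqref{eq:positive}, it is then non-zero for $\zeta=\xi$. Therefore $\xi\in CC^{-1}OO^{-1}$. Since $O$ is arbitrary, $\xi$ lies in $CC^{-1}$, which is the closure of $i(VV^{-1})$.
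\end{proof}

The lemma needs two consecutive approximations, and interpolation supplies them. Let $f\ll e$ and choose $f\ll g\ll e$, so that $\rho^e_f=\rho^g_f\rho^e_g$. Applying the definitions to the two factors, and using Lemma~\ref{lem:rules}(1), we obtain the following for all $\eps$ and $\delta$.
\begin{itemize}
\item[(F)] If $S$ is F\o lner, then for every neighbourhood $V$ in $G_f$ there is a neighbourhood $W'$ in $G_e$ such that Lemma~\ref{lem:fourier} applies in $G_f$ to $V$ and $W=W'f$.
\item[(C)] If $S$ is co-F\o lner, then for every compact $K\subseteq G_e$ there is a compact $V\subseteq G_f$ such that Lemma~\ref{lem:fourier} applies in $G_f$ to $V$ and $W=Kf$.
\end{itemize}
In (F) we always take $\delta=1$. Then $\chi\mapsto\chi\rho^e_f$ maps $L$ into the compact subset $W'^{\circ}$ of $G_e^\wedge$.

\begin{theorem}\label{thm:reflexive}
For every $S$ in $\FDom$, the map $\eta_S$ is an isomorphism of topological monoids.
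\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:bidual}. Each $\eta_e$ is continuous because $S$ is Ascoli.

Let $O$ be a neighbourhood in $G_e$. By \eqref{eq:limit} there are $f\ll e$ and a neighbourhood $V$ in $G_f$ such that $sf\in VV^{-1}$ implies $s\in O$ for $s\in G_e$. Choose $f\ll g\ll e$, and apply (F) to $f\ll g$ to obtain $W'\subseteq G_g$. By Lemma~\ref{lem:fourier}(1),
\[
\re\chi(sg)>\tfrac12\ \text{ for all }\chi\in W'^{\circ}\quad\Longrightarrow\quad s\in O .
\]
Since $W'^\circ$ is compact, the premise says that $\alpha(sg)$ lies in a certain neighbourhood in $G_g^{\wedge\wedge}$. Hence $\eta_e$ is an embedding. We also see that the continuous characters of every $G_e$ separate points.

Now let $(\xi_f)_{f\ll e}$ belong to $\varprojlim G_f^{\wedge\wedge}$. Fix $f\ll e$ and choose $f\ll g\ll e$. By continuity of $\xi_g$, there are a compact $K\subseteq G_g$ and $\delta>0$ such that $\re\xi_g(\chi)\ge\frac12$ whenever $|\chi|_K\le\delta$. Thus $\re\xi_f(\chi)\ge\frac12$ for all $\chi\in G_f^\wedge$ with $|\chi|_{Kf}\le\delta$. Apply (C) to $f\ll g$, and then Lemma~\ref{lem:fourier}(3) with $A=G_f^\wedge$. The set $i(VV^{-1})$ is compact, hence closed, so $\xi_f=\alpha(s_f)$ for some $s_f\in G_f$. As $\alpha$ is injective, the family $(s_f)$ is compatible. By \eqref{eq:limit} it comes from some $s\in G_e$, and $\eta_e(s)=(\xi_f)$.
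\end{proof}

\begin{lemma}\label{lem:closed}
If $S$ belongs to $\FDom$, then so does $S^\wedge$.
\end{lemma}

\begin{proof}
Since $(\eta_S)^\wedge\circ\eta_{S^\wedge}$ is the identity, $\eta_{S^\wedge}$ is an isomorphism. By Lemma~\ref{lem:bidual}, $S^\wedge$ is therefore Ascoli. In view of \eqref{eq:factor} and Lemma~\ref{lem:fibrewise}, it remains to show that $r=(\rho^f_g)^\wedge$ is F\o lner and co-F\o lner for $g\ll f$. Let $0<\eps<\frac13$.

A basic neighbourhood in $G_f^\wedge$ has the form $P=\{\chi\mid|\chi|_K\le2\delta\}$ with $K\subseteq G_f$ compact. By (C) and Lemma~\ref{lem:fourier}(2) we have $\way(L,R)\le6\eps$ in $G_g^*$. Here $R\cap G_g^\wedge$ is a neighbourhood in $G_g^\wedge$, because $V$ is compact. The characters in $L$ need not be continuous, but Lemma~\ref{lem:rules}(4) gives
\[\way(LL^{-1}\cap G_g^\wedge,\ R\cap G_g^\wedge)\le6\eps.\]
Since $r$ maps $LL^{-1}\cap G_g^\wedge$ into $P$, we get $\way(P,r(R\cap G_g^\wedge))\le6\eps$. So $r$ is F\o lner.

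Next, let $K\subseteq G_g^\wedge$ be compact and choose $g\ll h\ll f$. As $S$ is Ascoli, there is a neighbourhood $V$ in $G_h$ with $|\chi\rho^h_g|_V\le\eps$ for all $\chi\in K$. Apply (F) to $h\ll f$ to obtain $W'\subseteq G_f$. Then $\way(L,R)\le6\eps$ in $G_h^*$, and $R$ contains the image of $K$. Passing to $G_f^*$ gives $\way(W'^\circ,rK)\le6\eps$. So $r$ is co-F\o lner.
\end{proof}

\begin{theorem}[The Duality Theorem]\label{thm:duality}
The functor $S\mapsto S^\wedge$ is a self-duality of $\FDom$. It restricts to a self-duality of the category of locally compact F\o lner Clifford spaces.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:closed} it is a contravariant endofunctor of $\FDom$, and by Theorem~\ref{thm:reflexive} its square is naturally isomorphic to the identity. Locally compact F\o lner Clifford spaces belong to $\FDom$ by Theorem~\ref{thm:semilattice} and Lemma~\ref{lem:automatic}, and their duals are locally compact by Lemma~\ref{lem:dual}.
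\end{proof}

\section{Examples of the duality}

\subsection{Lawson duality and Pontryagin duality}\label{subsect:classical}
The idempotent objects of $\FDom$ are exactly the continuous semilattices. Their characters take values in the Sierpi\'nski space $\{0,1\}\subseteq\Tb$, so $E^\wedge=E^\vee$.

The Hausdorff Clifford spaces are exactly the Hausdorff abelian groups, and their characters take values in $\T$. A locally compact abelian group is F\o lner: apply Lemma~\ref{lem:rules}(5) to normalised Haar measure on a compact neighbourhood, and use continuity of translation in $L^1$. Thus on locally compact Hausdorff objects Theorem~\ref{thm:duality} is the Pontryagin--van Kampen theorem.

\subsection{Nuclear groups}
For seminorms $p,q$ on a real vector space, with unit balls $B_p,B_q$, let $d_k(p,q)$ be the infimum of all $t$ such that $B_p\subseteq tB_q+Y$ for some subspace $Y$ of dimension less than $k$. For Hilbertian seminorms these are the singular values of the identity map.

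A Hausdorff abelian group $G$ is \emph{nuclear} if for every neighbourhood $V$, every $c>0$ and every integer $m\ge1$ there are a vector space $X$, Hilbertian seminorms $p,q$ on $X$, a subgroup $\Lambda\subseteq X$ and a homomorphism $\phi\colon\Lambda\to G$ such that
\[
d_k(p,q)\le ck^{-m}\ \ (k\ge1),\qquad\phi(\Lambda\cap B_q)\subseteq V,\qquad\phi(\Lambda\cap B_p)\text{ is a neighbourhood}.
\]
The definition in \cite[\S7]{ban} has arbitrary symmetric convex sets in place of $B_p$ and $B_q$; by \cite[\S2]{ban} they can be replaced by Hilbertian balls. The class contains all nuclear locally convex spaces.

\begin{theorem}\label{thm:nuclear}
A Hausdorff abelian group is F\o lner iff it is nuclear.
\end{theorem}

\begin{proof}
Let $G$ be nuclear, let $V$ be a neighbourhood and $0<\eps<\frac14$. Take the data above with $m=1$ and $c=\eps^2$. For finite $D\subseteq\Lambda\cap B_p$, choose a Euclidean norm $p'\ge p$ on the span of $D$ with $p'\le2$ on $D$. Let $\gamma$ be the centred Gaussian measure on this span with variance $\eps^{-2}$ in each $p'$-unit direction. Translation by $d\in D$ changes $\gamma$ by at most $2\eps$ in norm. By the min-max principle,
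\[\int q^2\,d\gamma\le\eps^{-2}\sum_kd_k(p,q)^2\le2\eps^2,\]
so $\gamma\{q>\frac12\}\le8\eps^2$. Condition $\gamma$ on $\frac12B_q$ and apply parts (5), (4) and (1) of Lemma~\ref{lem:rules}. This gives $\way(V,\phi(\Lambda\cap B_p))\le2\eps+32\eps^2$.

Conversely, let $G$ be F\o lner, let $V,c,m$ be given, and put $n=2m+1$. By Lemma~\ref{lem:fourier}(1) there is a neighbourhood $W_0$ such that $y\in V$ whenever $\re\chi(y)\ge\frac12$ for all $\chi\in W_0^\circ$. Given $W_{i-1}$, equicontinuity provides a neighbourhood on which $|\chi-1|\le\frac16$ for all $\chi\in W_{i-1}^\circ$. Lemma~\ref{lem:fourier}(2) then gives a neighbourhood $W_i\subseteq W_{i-1}$ and a probability measure $\sigma_i$ on $W_i^\circ$ with
\[\|\chi\sigma_i-\sigma_i\|\le1\qquad(\chi\in W_{i-1}^\circ).\]
We do this for $i=1,\dots,n$. Put $M=4\cdot16^m/c$, and choose a neighbourhood $N\subseteq W_n$ on which $|\arg\chi|\le1/M$ for all $\chi\in W_n^\circ$.

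Let $X$ be the vector space with basis $(b_w)_{w\in N}$, let $\Lambda$ be the subgroup generated by this basis, and let $\phi(b_w)=w$. For $\chi\in W_n^\circ$ define a linear functional by $\theta_\chi(b_w)=\arg\chi(w)\in[-\frac\pi3,\frac\pi3]$. Then $\chi\phi=\exp(\sqrt{-1}\,\theta_\chi)$ on $\Lambda$, and $\theta_{\chi\psi}=\theta_\chi+\theta_\psi$ whenever $\chi,\psi,\chi\psi\in W_n^\circ$. Define Hilbertian seminorms by
\[q_i(y)^2=\int\theta_\psi(y)^2\,d\sigma_i(\psi).\]

Let $\chi\in W_{i-1}^\circ$. The measure $\sigma_i\wedge\chi\sigma_i$ has mass at least $\frac12$, and it is carried by those $\psi$ for which both $\psi$ and $\chi^{-1}\psi$ lie in $W_i^\circ$. Integrating $|\theta_\chi(y)|\le|\theta_\psi(y)|+|\theta_{\chi^{-1}\psi}(y)|$ against it, we obtain
\begin{equation}\label{eq:pietsch}
|\theta_\chi(y)|\le4q_i(y)\qquad(\chi\in W_{i-1}^\circ,\ y\in X).
\end{equation}
For $i\ge2$ and a $q_i$-orthonormal family $(y_l)$, Bessel's inequality now gives
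\[\sum_lq_{i-1}(y_l)^2=\int\sum_l\theta_\chi(y_l)^2\,d\sigma_{i-1}(\chi)\le16.\]
So the identity $(X,q_n)\to(X,q_1)$ is a product of $2m$ maps of Hilbert--Schmidt norm at most $4$. By H\"older's inequality for Schatten classes, $d_k(q_n,q_1)\le16^mk^{-m}$.

Put $p=Mq_n$ and $q=4q_1$. Then $d_k(p,q)\le ck^{-m}$. Each $b_w$ lies in $B_p$, so $\phi(\Lambda\cap B_p)\supseteq N$. If $y\in\Lambda\cap B_q$, then \eqref{eq:pietsch} gives $\re\chi(\phi y)\ge\cos1>\frac12$ for all $\chi\in W_0^\circ$, so $\phi y\in V$.
\end{proof}

By Lemma~\ref{lem:automatic}, every complete metrisable nuclear group belongs to $\FDom$. Theorems~\ref{thm:duality} and~\ref{thm:nuclear} therefore contain Banaszczyk's results that such a group is reflexive and has a nuclear dual.

More generally, $\FDom$ contains every Clifford domain whose groups are complete, metrisable and nuclear. For example, over $([0,1],\min)$ let $G_r$ be the space of holomorphic functions on the disc $|z|<r$, with $G_0=0$. By Montel's theorem and Lemma~\ref{lem:lc} this monoid is locally compact, although none of its non-trivial maximal subgroups is.

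\subsection{Compact inverse monoids}
Let $S$ be a compact Hausdorff topological inverse monoid whose idempotents have small semilattices. Then $E$ is a continuous lattice carrying its Lawson topology \cite[VI-3]{cld}, so the net of all $f\ll e$ converges to $e$. The map $G_e\to\varprojlim_{f\ll e}G_f$ is injective, since $sf$ converges to $s$. It is surjective, since a cluster point of a compatible family lies in $G_e$ and restricts to that family. By compactness \eqref{eq:limit} holds.

The sets $N(f,O)$ therefore make $S$ a Clifford domain with compact groups. It is locally compact and F\o lner, so Theorem~\ref{thm:duality} recovers it from its characters. The original topology is recovered too. Indeed, the sets $N(f,O)$ and $S\setminus\pi^{-1}(\up f)$ are open in it and generate a Hausdorff topology, which must be the original one by compactness. Replacing the Hausdorff space $\T\cup\{0\}$ by $\Tb$ thus extends the duality of \cite{bh} from zero-dimensional semilattices of idempotents to all those with small semilattices.

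\subsection{Bochner's theorem and formal balls}
A function $\varphi\colon S\to\mathbb{C}$ is \emph{positive definite} if all finite matrices $(\varphi(s_ks_l^{-1}))_{k,l}$ are positive semidefinite. If also $\varphi(1)=1$, then $|\varphi(s)|^2\le\varphi(\pi s)\le1$. We call $\varphi$ \emph{ball-continuous} if for every $s$ and $\eps>0$,
\begin{equation}\label{eq:ball}
|\varphi(t)-\varphi(s)|+\varphi(\pi s)-\varphi(\pi t)<\eps
\end{equation}
for all $t$ near $s$. This says that $s\mapsto(\varphi(s),1-\varphi(\pi s))$ is a continuous map into the domain of formal balls of $\mathbb{C}$ \cite{eh}. For groups it is ordinary continuity, and for semilattices it is Scott continuity. We give $S^\wedge$ the $\sigma$-algebra generated by the functions $\chi\mapsto\chi(s)$.

\begin{theorem}\label{thm:bochner}
Let $S$ be a second countable F\o lner Clifford domain. The formula
\[\varphi(s)=\int_{S^\wedge}\chi(s)\,d\mu(\chi)\]
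gives a bijection between probability measures $\mu$ on $S^\wedge$ and ball-continuous positive definite functions $\varphi$ with $\varphi(1)=1$.
\end{theorem}

\begin{proof}
The transform of a measure is positive definite. If $s_n\to s$, then $|\chi(s_n)-\chi(s)|+|\chi(s)|-|\chi(s_n)|\to0$ for every $\chi$, so \eqref{eq:ball} follows by bounded convergence. The functions $\chi\mapsto\chi(s)$ are closed under products and conjugation, so the transform determines $\mu$ by the monotone class theorem.

Let $\varphi$ be given. By the representation theorem for bounded positive definite functions on a discrete semigroup with involution \cite[Ch.~4, \S2]{bcr}, we have $\varphi(s)=\int\theta(s)\,d\sigma(\theta)$ for a Radon probability measure $\sigma$ on the compact Hausdorff space of all monoid homomorphisms $\theta\colon S\to\T\cup\{0\}\subseteq\mathbb{C}$. Call $\theta$ \emph{regular at} $e\in E$ if either $\theta(e)=0$, or there is $g\ll e$ such that $\theta(g)=1$ and $\theta$ is continuous on $G_g$.

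We claim that, for each $e$, almost every $\theta$ is regular at $e$. Let $\eps>0$. By \eqref{eq:ball} there are $f\ll e$ and a neighbourhood $U$ in $G_f$ such that
\[\varphi(e)-\varphi(f)<\eps,\qquad\varphi(f)-\re\varphi(u)<\eps\quad(u\in U).\]
Choose $f\ll g\ll e$ and a neighbourhood $W$ in $G_g$ with $\way(U,Wf)<\frac12$. Restrict $\sigma$ to $\{\theta(f)=1\}$ and apply Lemma~\ref{lem:minlos} to its image on $G_f^*$. The set of $\theta$ with $\theta(f)=1$ and $|\theta|_{Wf}\le1$ then has measure at least $\varphi(e)-3\eps$. Each such $\theta$ restricts on $G_g$ to an element of $W^\circ$, so it is regular at $e$. It also lies in $\{\theta(e)=1\}$, a set of measure $\varphi(e)$. This proves the claim.

Let $B$ be a countable basis of the dcpo $E$, closed under finite meets. Almost every $\theta$ is regular at all points of $B$. For such $\theta$, the filter $F=\up\{b\in B\mid\theta(b)=1\}$ is Scott-open by interpolation, and $\theta$ is continuous on $G_e$ for every $e\in F$. So the function $\tilde\theta$ which equals $\theta$ on $\pi^{-1}F$ and $0$ elsewhere belongs to $S^\wedge$. If $\theta$ is also regular at $\pi s$, then $\tilde\theta(s)=\theta(s)$. For each $s$ this holds almost everywhere. Hence $\theta\mapsto\tilde\theta$ is measurable for the completion of $\sigma$, and the image measure has transform $\varphi$.
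\end{proof}

For groups this gives the second countable cases of the theorems of Bochner--Weil, Minlos and Banaszczyk. For semilattices it is Choquet's theorem on random sets in its domain-theoretic form, compare \cite{norberg}.

\subsection{A monoid with too few characters}
By Subsection~\ref{subsect:classical}, the F\o lner axiom is automatic for locally compact groups and for continuous semilattices. We finish by showing that it cannot be omitted for locally compact Clifford domains.

Consider the measurable subsets of $[0,1]$ modulo null sets, as a group under symmetric difference. Let $\mathcal{D}_n$ be the finite subgroup generated by the dyadic intervals of length $2^{-n}$, let $\delta_n(A)$ be the distance in measure from $A$ to $\mathcal{D}_n$, and put
\[\|A\|_s=|A|+\sup_{n\ge0}2^{ns}\delta_n(A).\]
For $0<t\le1$, let $G_t$ be the group of all $A$ with $\|A\|_s<\infty$ for $0<s<t$, topologised by these norms. Let $G_0$ be trivial. The norms are lower semicontinuous for convergence in measure, so each $G_t$ is complete. With the inclusions as restrictions between positive levels, this system satisfies \eqref{eq:limit} and defines a Clifford domain $S$ over $([0,1],\min)$.

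If $A_n\in\mathcal{D}_n$ is nearest to $A$, then
\[\|A\mathbin{\triangle}A_n\|_s\le2\cdot2^{-n(r-s)}\|A\|_r\qquad(s<r).\]
So $\{A\mid\|A\|_r\le1\}$ is totally bounded in $G_r$. Being closed, it is compact, and $S$ is locally compact by Lemma~\ref{lem:lc}. The same estimate shows that $\bigcup_n\mathcal{D}_n$ is dense in $G_t$ for $t>0$.

A continuous character of $G_t$ takes values in $\{\pm1\}$, so its kernel is open and closed. A dyadic interval $I$ of length $2^{-n}$ has $\|I\|_s\le2\cdot2^{-n(1-s)}$. The kernel therefore contains all sufficiently short dyadic intervals, and hence all of $G_t$. Thus $S^\wedge=E^\vee$ and $S^{\wedge\wedge}\cong E$, so $\eta_S$ is not injective.

\end{document}
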